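\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bA}{\mathbb A}\newcommand{\bB}{\mathbb B}\newcommand{\bL}{\mathbb L}
\newcommand{\bW}{\mathbb W}\newcommand{\PP}{\mathbb P}\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\CC}{\mathbb C}\newcommand{\kk}{\Bbbk}
\newcommand{\sF}{\mathscr F}\newcommand{\sK}{\mathscr K}\newcommand{\sP}{\mathscr P}
\newcommand{\sI}{\mathscr I}\newcommand{\cO}{\mathscr O}\newcommand{\gM}{\mathfrak M}
\DeclareMathOperator{\Proj}{Proj}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ini}{in}\DeclareMathOperator{\ord}{ord}

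\begin{document}
\title{The Hassett--Keel--Looijenga program over $\ZZ$ for $K3$ double covers of a quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laza and O'Grady factored the period map of complex $K3$ double covers of $\PP^1\times\PP^1$ into explicit wall crossings, by varying a divisor $\lambda+\beta\Delta$. We establish this factorization over $\ZZ$, with no prime excluded. The ring of sections is a finitely generated $\ZZ$-algebra, and the critical values and the dimensions of the flipped loci are the same in all characteristics. Their description of the last model as a moduli space of slc surfaces holds over $\ZZ[1/2]$. In characteristic $2$ exactly one point of that model is not represented by an slc surface. The main tool is the Jacobian of the genus one fibration given by a ruling of the quadric.
\end{abstract}
\maketitle

\section{Introduction}
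\subsection{Background and motivation}
Shah \cite{Shah} and Looijenga \cite{Loo} began the comparison between GIT and Baily--Borel compactifications for $K3$ surfaces of low degree. Laza and O'Grady \cite{LO19} proposed to connect the two by the models of a variable divisor $\lambda+\beta\Delta$. In \cite[Theorem 1.1]{LO} they carried this out for hyperelliptic $K3$ surfaces of degree $4$. Ascher, DeVleming and Liu identified these models with K-moduli spaces \cite{ADL1}, and then settled the case of quartic surfaces \cite{ADL2}. Recent instances of the program include \cite{HM,ADLLZ}.

These results are over $\CC$. They rest on Hodge theory, on the classification of complex singularities, or on K-moduli. However, the moduli problem and the divisors $\lambda$ and $\Delta$ are defined over $\ZZ$. One can therefore ask whether the rings of integral sections are finitely generated, and whether walls appear or disappear modulo a prime. Neither question is decided by the complex case. At small primes invariants need not commute with reduction and genus one fibrations may be quasi-elliptic. In characteristic $2$ there is no branch curve, the cover may be inseparable, and the relevant group is not reductive. We answer both questions, at all primes, for the moduli space of \cite{LO}. We know of no earlier treatment of these wall crossings in positive or mixed characteristic.

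\subsection{The main result}
Let $\bA$ be the affine space over $\ZZ$ of triples $x=(q,g,f)$ of forms in $x_0,\dots,x_3$, of degrees $2,2,4$. A triple defines a quadric $Q=V(q)$ and a double cover
\[
X=V(q,\ y^2+gy-f)\subset\PP(1,1,1,1,2).
\]
Let $\sF$ be the stack of triples for which $X$ is a $K3$ surface with at most rational double points, modulo the changes of equations listed in \S\ref{ss:eq}. Let $\lambda$ be the Hodge bundle, let $H_h$ be the divisor $\disc q=0$, and put $\Delta=H_h/2$. We set
\[
R=\bigoplus_{d,m\ge0}R_{d,m},\qquad R_{d,m}=H^0(\sF,d\lambda+m\Delta).
\]
The \emph{slope} of an element of $R_{d,m}$ is $m/d$. For rational $\beta\geq0$ let $R_\beta=\bigoplus_dR_{d,\beta d}$ and $\sF(\beta)=\Proj R_\beta$. Let $\bA^{ss}(\beta)\subset\bA$ be the open set where some element of $R_\beta$ of positive degree is non-zero, and let $\varphi_\beta\colon\bA^{ss}(\beta)\to\sF(\beta)$ be the natural map. Finally, let $\gM$ be $\Proj$ of the ring of integral invariants of double covers $y^2+gy=f$ of $\PP^1\times\PP^1$, with $g,f$ of bidegrees $(2,2),(4,4)$. Over $\CC$, the scheme $\gM$ is the GIT moduli space of $(4,4)$ curves, and $\sF(0)$ is the Baily--Borel compactification. Throughout, $\epsilon$ is a small positive rational number and $\sK=\{1,2,3,4,5,6,8\}$.

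\begin{theorem}\label{thm:main}
\leavevmode
\begin{itemize}
\item[i)] $R$ is a finitely generated $\ZZ$-algebra. Each $\sF(\beta)$ is normal, flat and projective over $\ZZ$, with geometrically irreducible fibers of dimension $18$. The map $\varphi_\beta$ is surjective, and $\sF(\beta)=\gM$ for $\beta\ge1$.
\item[ii)] The critical values of $\beta$ are
\[
0,\ \tfrac18,\ \tfrac16,\ \tfrac15,\ \tfrac14,\ \tfrac13,\ \tfrac12,\ 1 .
\]
The model is constant between consecutive values, and each value is critical in every characteristic.
\item[iii)] Let $k\in\sK$. The morphisms $\sF(\frac1k+\epsilon)\to\sF(\frac1k)\leftarrow\sF(\frac1k-\epsilon)$ are isomorphisms over the complement of a closed subset. On each geometric fiber this subset is a point if $k\ne4$, and a curve if $k=4$. Its inverse images $W(k)$ on the left and $Z(k)$ on the right are irreducible, of the following dimensions:
\begin{equation}\label{eq:table}
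\begin{array}{c|ccccccc}
k&1&2&3&4&5&6&8\\ \hline
\dim W(k)&0&1&2&4&5&6&7\\
\dim Z(k)&17&16&15&14&12&11&10
\end{array}
\end{equation}
They are parametrized by equations independent of the characteristic (\S\ref{sec:strata}). Thus $k=1$ gives a divisorial contraction, and the other values give flips.
\item[iv)] The morphism $\sF(\epsilon)\to\sF(0)$ is the $\QQ$-Cartierization of $H_h$. For $\beta>0$, the geometric points of $\sF(\beta)$ of characteristic $\neq2$ correspond bijectively to the closed orbits in $\bA^{ss}(\beta)$. In characteristic $\ne2$ all surfaces in $\bA^{ss}(\epsilon)$ are slc.
\item[v)] In characteristic $2$, let $x_*$ be the double cover $y^2=u^3+uv^4$ of $\PP^1\times\PP^1$. Then $x_*\in\bA^{ss}(\epsilon)$, and a surface in $\bA^{ss}(\epsilon)$ is slc if and only if its image differs from $\varphi_\epsilon(x_*)$.
\end{itemize}
\end{theorem}

The complex fiber of this statement is \cite[Theorem 1.1]{LO}. There the loci $W(k)$ are indexed by dimension and the loci $Z(k)$ by codimension; our $Z(8)$ is the component of their $Z^8$ on which the branch curve contains a line. Item~(v) shows that the prime $2$ must be excluded from the last sentence of Item~(iv). Finite generation and Items (ii) and (iii) also hold for the ring of sections formed over an arbitrary field (Remark~\ref{rmk:field}).

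\begin{corollary}\label{cor:red}
Let $X$ be a $K3$ double cover of a quadric over a finite extension of $\QQ_p$, with $p$ odd. After a finite extension, $X$ has an integral model whose special fiber is an slc double cover of an integral quadric.
\end{corollary}

\begin{remark}
Let $p$ be odd. The period map from smooth lattice polarized $K3$ surfaces to the integral canonical model of the Shimura variety is \'etale and respects Hodge bundles \cite{MP15,Ach}. The geometric components of that model have irreducible special fibers \cite{MP19}. Hence the two notions of $p$-integral modular form agree, and $\sF(0)\otimes\ZZ_{(p)}$ is the minimal compactification of \cite{MP19} at full level. We do not use this.
\end{remark}

\begin{remark}
In characteristic $2$ we do not prove that $\varphi_\beta$ separates closed orbits. We also do not treat non-hyperelliptic quartics.
\end{remark}

\subsection{Structure of the paper}
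In Section~\ref{sec:ring} we reduce finite generation to a Hilbert--Mumford criterion for a non-reductive group. The reduction uses minimal models over valuation rings, an idea that goes back to Burnol \cite{Bur} and Koll\'ar \cite{Kol}.

In Section~\ref{sec:jac} we attach a Weierstrass fibration to $X$, by the formulas of Cremona, Fisher and Stoll \cite{CFS}. We then determine when it is unstable in the sense of Miranda \cite{Mir}. Over $\CC$, Miranda's quotient is a Baily--Borel compactification \cite[Theorem 7.9]{OO}, which suggests that this fibration should supply the sections of $\lambda$. In Section~\ref{sec:strata} we describe the strata. Their equations are integral forms of those in \cite{Shah,LO}, and the flips are read off from six lattice points.

In Section~\ref{sec:stab} we construct enough invariants to prove the criterion. The point $x_*$ needs a separate argument, because both of its Jacobians are trivial. Section~\ref{sec:proof} proves the main theorem, except for the statements on singularities, which are proved in Section~\ref{sec:slc}.

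We write $\kk$ for an algebraically closed field of characteristic $p\ge0$, and $\ZZ_{(0)}=\QQ$.

\section{The moduli stack and its ring of sections}\label{sec:ring}
\subsection{Equations}\label{ss:eq}
A \emph{shift} is a substitution $y\mapsto y+h$. It replaces $(g,f)$ by
\[
(g_h,f_h)=(g+2h,\ f-gh-h^2),
\]
and it fixes $D=g^2+4f$. Let $G$ be the group generated by $\SL_4$, the shifts by quadratic forms, the additions of multiples of $q$ to $g$ and $f$, and the scalings $(q,g,f)\mapsto(\alpha q,\tau g,\tau^2f)$. It is an extension of $\SL_4\times\mathbb G_m^2$ by a unipotent group, smooth over $\ZZ$ with connected fibers. By definition $\sF=[\bA^{K3}/G]$, where $\bA^{K3}$ is the locus on which $X$ is a surface with at most rational double points.

\begin{lemma}
The complement of $\bA^{K3}$ has codimension at least $2$ in every fiber of $\bA$.
\end{lemma}
\begin{proof}
Non-integral quadrics occur in codimension $3$, and cones with vertex on $D=0$ in codimension $2$. Over a vertex not on $D=0$, the surface has $A_1$ points. A singularity worse than $A_1$ at a prescribed point $(P,y)$, with $P$ smooth on $Q$, imposes five conditions on $(g,f)$, and $(P,y)$ depends on three parameters.
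\end{proof}

The Poincar\'e residue identifies $\lambda$ with the character $\alpha\tau$ of $G$, and $\disc q=\det(\partial^2q/\partial x_i\partial x_j)$ has character $\alpha^4$. Therefore $R_{d,m}$ is the module of semi-invariants in $\ZZ[\bA]$ with character $\alpha^{d+2m}\tau^d$. In particular $R$ is a normal domain. Over $\CC$ these are the identifications of divisor classes made in \cite[\S7.1]{LO}.

\subsection{Numerical instability}
Give the variables rational weights $\omega=(\omega_0,\dots,\omega_3)$. The weight of a form is the least weight of its monomials. Put $\omega(g,f)=\min(\omega(g),\omega(f)/2)$ and
\[
\mu_\beta(x,\omega)=(1+\beta)\textstyle\sum_i\omega_i-(1+2\beta)\,\omega(q)-\omega(g,f).
\]
Let $\ini_\omega x$ consist of the terms of $q,g,f$ of weights $\omega(q)$, $\omega(g,f)$, $2\omega(g,f)$ respectively. We call $x\in\bA(\kk)$ \emph{$\beta$-unstable} if $\mu_\beta(x',\omega)<0$ for some $\omega$ and some $x'$ in the orbit of $x$.

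Substitute $x_i\mapsto\pi^{\omega_i}x_i$, and divide $q,g,f$ by $\pi^a,\pi^b,\pi^{2b}$. This multiplies $s\in R_{d,\beta d}$ by
\begin{equation}\label{eq:scale}
\pi^{\,d((1+\beta)\sum\omega_i-(1+2\beta)a-b)}.
\end{equation}
Take $a=\omega(q)$ and $b=\omega(g,f)$, and let $\pi\to0$. For $d>0$ we find that $s(x)=0$ if $\mu_\beta<0$, and that $s(x)=s(\ini_\omega x)$ if $\mu_\beta=0$. In the second case we say that $x$ \emph{specializes at $\beta$} to $\ini_\omega x$. We use the same words for any points in the two orbits.

Let $I(x)=\{\beta\in\QQ_{\ge0}\mid x\in\bA^{ss}(\beta)\}$. Taking products shows that $I(x)$ is an interval. If $Q$ is smooth and $I(x)$ is non-empty, it is unbounded, because $\disc q\in R_{0,2}$. If $x_0$ divides $q$, the weights $(1,0,0,0)$ give $\mu_\beta\le-\beta$. Hence a triple with non-integral quadric is $\beta$-unstable for all $\beta>0$.

\subsection{Minimal models}
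\begin{lemma}\label{lem:min}
Let $K$ be a complete algebraically closed non-archimedean field with ring of integers $\cO$. Every $K$-point $x$ of $\bA^{ss}(\beta)$ is equivalent to a point of $\bA(\cO)$ whose reduction is not $\beta$-unstable.
\end{lemma}
\begin{proof}
Choose $s$ of slope $\beta$ with $s(x)\neq0$, and let $Y$ be the Zariski closure of the orbit of $x$. By the maximum modulus principle \cite[\S6.2.1]{BGR}, $|s|$ attains a maximum on the affinoid $Y(K)\cap\bA(\cO)$. The maximum is positive, since $x$ can be scaled to be integral. So it is attained on an open set of the valuation topology, and hence at a point $x'$ of the orbit.

Suppose that the reduction $\bar x'$ is $\beta$-unstable. Since $G$ is smooth, we may assume that $\mu_\beta(\bar x',\omega)<0$. Apply the substitution above to $x'$, with $a,b$ computed from $\bar x'$, and with $|\pi|<1$ close to $1$. The coefficients multiplied by negative powers of $\pi$ lie in the maximal ideal, so the result is integral. By \eqref{eq:scale} the value $|s|$ has increased, a contradiction.
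\end{proof}

\begin{proposition}\label{prp:fg}
Let $0\le\beta''<\beta<\beta'$. Suppose that $\beta'',\beta'\in I(x)$ for every geometric point $x$ which is not $\beta$-unstable. Then the subring of $R$ spanned by the elements with slope in $[\beta'',\beta']$ is finitely generated, and $\varphi_\beta$ is surjective.
\end{proposition}
\begin{proof}
By hypothesis the points which are not $\beta$-unstable form the open set $\bA^{ss}(\beta)$. Choose finitely many $s'_i$ of slope $\beta'$ and common bidegree $e'$, without common zeros on this set. Choose similarly $s''_j$ of slope $\beta''$ and bidegree $e''$. Let $S$ be the ring they generate.

A bihomogeneous element with slope in $[\beta'',\beta']$ has a power $r$ of bidegree $ae'+be''$, with integers $a,b\geq0$. Take a rank one valuation of the function field of $\bA$ which is non-negative on $S$. Lemma~\ref{lem:min}, applied to the generic point $x$, gives an equivalent integral point $x'$ at which some $s'_i$ and some $s''_j$ are units. The $G$-invariant function $r/(s_i'^{\,a}s_j''^{\,b})$ is then integral at $x'$, and hence at $x$. So $r$ has non-negative valuation. Since $S$ is noetherian, it follows that $r$ is integral over $S$. The integral closure of $S$ in a finitely generated field is finite over $S$, and this proves finite generation.

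Every point of $\sF(\beta)$ is the center of a rank one valuation of the function field of $\bA$. It is then the image of the reduction of the corresponding $x'$.
\end{proof}

\section{The Jacobian fibration}\label{sec:jac}
In this section $Q$ is integral.

\subsection{Charts and Newton polygons}
We use two kinds of coordinates, each with affine parameters $(u,z)$ on $Q$:
\[
\begin{array}{l|l|l|l}
&q&(x_0,x_1,x_2,x_3)&z\\ \hline
\text{product chart}&x_0x_3-x_1x_2&(1,u,v,uv)&v\\
\text{conic chart}&q_\delta=x_0x_2-x_1^2-\delta x_1x_3&(1,u,u(u+\delta w),w)&w
\end{array}
\]
A cone has conic charts with $\delta=0$. A smooth quadric has product charts and conic charts with $\delta=1$, related by $w=v-u$. The curves $u=\text{const}$ always form a ruling.

Modulo $q$ we write forms in the basis of monomials not divisible by $x_0x_3$ (product chart) or by $x_0x_2$ (conic chart). A basis monomial restricts to $u^iz^j$, plus, when $\delta\ne0$, multiples of $u^{i-e}w^{j+e}$ with $e>0$. We call $(i,j)$ its exponent, and we denote the monomial by $u^iz^j$. The \emph{labels} of $x$ are the exponents occurring in $f$ and twice the exponents occurring in $g$. They lie in the square $[0,4]^2$ for a product chart, and in the triangle $i,j\ge0$, $i+2j\le8$ for a conic chart. Put
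\[
\nu(n)=\tfrac12\min\{i+n(j-2)\mid(i,j)\text{ a label}\}.
\]
For the weights $(0,1,n,1+n)$, respectively $(0,1,2,n)$, we have $\omega(g,f)=\nu(n)+n$ and
\begin{equation}\label{eq:mu}
\mu_\beta=1-\nu(n)\quad\text{(product chart)},\qquad
\mu_\beta=1+\beta(n-1)-\nu(n)\quad\text{(conic chart)}.
\end{equation}
The second formula requires $n\ge1$ if $\delta\ne0$. In a conic chart with $\delta\ne0$ we call $n\in\QQ$ \emph{admissible} if $n>1$. In the other charts every $n$ is admissible. For admissible $n$ the weight of a form equals its value under the monomial valuation $\omega$ of $\kk(u,z)$ with $\omega(u)=1$ and $\omega(z)=n$.

We call $(g,f)$ \emph{reduced} if $p\ne2$ and $g=0$, or if $p=2$ and $f$ contains no monomial $u^{2i}z^{2j}$. Every equation can be reduced by a shift. For $p=2$ this amounts to nine equations whose leading terms are the squares of the nine coefficients of $h$, and B\'ezout's theorem applies.

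\begin{lemma}\label{lem:red}
If $(g,f)$ is reduced and $n$ is admissible, then $\omega(g_h,f_h)\le\omega(g,f)$ for all $h\in\kk(u,z)$.
\end{lemma}
\begin{proof}
For $p\ne2$ use $g_h^2+4f_h=4f$. For $p=2$ we have $g_h=g$, so we may assume that $\omega(f)<2\omega(g)$. The initial form of $f$ is not a square. Hence $\omega(f_h)=\min(\omega(f),2\omega(h))$.
\end{proof}

\subsection{Weierstrass fibrations}
Consider equations $\eta^2+a_1\xi\eta+a_3\eta=\xi^3+a_2\xi^2+a_4\xi+a_6$, and \emph{changes} $\xi\mapsto \xi+r_2$, $\eta\mapsto\eta+r_1\xi+r_3$. Give $a_i$ and $r_i$ degree $i$. An equation is \emph{trivial} if it is a transform of $\eta^2=\xi^3$, that is,
\begin{equation}\label{eq:triv}
(a_1,a_2,a_3,a_4,a_6)=(2r_1,\ 3r_2-r_1^2,\ 2r_3,\ 3r_2^2-2r_1r_3,\ r_2^3-r_3^2).
\end{equation}
Over any field the right hand side vanishes only for $r=0$. By the graded Nakayama lemma, if a change takes $a$ to $a'$, then
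\begin{equation}\label{eq:int}
\text{each $r_i$ satisfies a homogeneous monic equation over $\ZZ[a,a']$.}
\end{equation}

Let $\bW$ be the space of equations whose coefficients are binary forms $a_i(u)$ of degree $2i$. The group $U$ of changes with $\deg_u r_i\le2i$ acts on it, and so does $\SL_2$. We say that $u=0$ is an \emph{unstable point} of $a$ if a change over $\kk[[u]]$ achieves $\ord a_i>i$ for all $i$. The same definition applies at every point of $\PP^1$.

\begin{lemma}\label{lem:W}
There is a graded $\SL_2$-stable submodule $E\subset\ZZ_{(p)}[\bW]^U$, of finite rank and in positive degrees, such that the following hold for $a\in\bW(\kk)$. If $E$ vanishes at $a$, then $a$ is trivial. If the image of $a$ in $E^\vee$ lies in the null cone of $\SL_2$, then $a$ has an unstable point.
\end{lemma}
\begin{proof}
Let $\Sigma\subset\bW$ be defined by the vanishing of the following $15=\dim U$ coordinates:
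\begin{itemize}
\item for $p\ne2,3$: all coefficients of $a_1,a_2,a_3$;
\item for $p=3$: all coefficients of $a_1,a_3$, and those of $u^{3l}$ in $a_6$;
\item for $p=2$: all coefficients of $a_2$, those of $u^{4l}$ in $a_4$, and those of $u^{2l}$ in $a_6$.
\end{itemize}
Over $\kk$, the equation \eqref{eq:triv} lies in $\Sigma$ only for $r=0$. Hence $U\times\Sigma\to\bW$, a homogeneous map between affine spaces of equal dimension, is finite, flat and surjective over $\ZZ_{(p)}$.

View a coordinate $c$ of $\Sigma$ as a function on $U\times\Sigma$, and take its characteristic polynomial over $\bW$. The non-leading coefficients are $U$-invariant and homogeneous. Their weights for the diagonal torus of $\SL_2$ are positive multiples of the weight of $c$. If they vanish at $a$, then $c$ vanishes on $\Sigma\cap Ua$. Let $E$ consist of all invariants of positive degree up to a bound large enough to include these coefficients. The first claim follows.

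For the second, the Hilbert--Mumford criterion lets us assume that all elements of $E$ of weight $\le0$ vanish at $a$, where the coefficient of $u^l$ in $a_i$ has weight $l-i$. Then a point of $\Sigma\cap Ua$ has $\ord a_i>i$.
\end{proof}

In a chart write $g=g_0z^2+g_1z+g_2$ and $f=f_0z^4+\dots+f_4$, with coefficients in $\kk[u]$. Following \cite[\S2]{CFS}, the \emph{Jacobian} $J(x)$ is the equation with
\begin{equation}\label{eq:jac}
\begin{aligned}
a_1&=g_1,\qquad a_2=f_2-g_0g_2,\qquad a_3=g_0f_3+g_2f_1,\\
a_4&=f_1f_3-4f_0f_4-g_0^2f_4-g_0g_2f_2-g_2^2f_0,\\
a_6&=f_0f_3^2+f_1^2f_4-4f_0f_2f_4-g_0^2f_2f_4-g_1^2f_0f_4-g_2^2f_0f_2\\
&\qquad-g_0g_2f_1f_3+g_0g_1f_1f_4+g_1g_2f_0f_3 .
\end{aligned}
\end{equation}
Its invariants $c_4,c_6$ are those of the binary quartic $f+g^2/4$. Shifts, scalings and fractional linear substitutions in $z$ preserve the isomorphism class of this equation over any ring. Indeed, in the universal case the isomorphism exists over $\QQ$, and it is integral by \eqref{eq:int} and normality. So the unstable points of $J(x)$ depend only on $x$ and on the ruling. In a product chart, and on a cone, $J(x)$ lies in $\bW$.

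\subsection{Surfaces whose Jacobian has an unstable point}
\begin{proposition}\label{prp:class}
Suppose that $J(x)$ has an unstable point for some ruling. Then one of the following holds.
\begin{itemize}
\item[(a)] In some chart a reduced equation has $\nu(n)>1$ for an admissible $n$.
\item[(b)] We have $p=2$, and in some product chart there is an $n$ such that $\nu(n)=1$ and $\ini_\omega x$ is $y^2=u^3+uv^4$, up to scaling, inverting and exchanging coordinates.
\end{itemize}
In case \textup{(b)}, $x$ specializes to $x_*$ at every $\beta$.
\end{proposition}
\begin{proof}
The last sentence follows from \eqref{eq:mu}. Assume that (a) fails. Consider all reduced equations in charts with the given ruling and with the unstable point at $u=0$. Choose one of them, and an admissible $n$, such that $\nu=\nu(n)\le1$ is maximal. The maximum exists, for two reasons. There are only finitely many sets of labels. Also, for $\delta=1$ the limit as $n\to1$ is at most the value $\nu(1)$ in the associated product chart, by Lemma~\ref{lem:red}.

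Let $x^\circ=\ini_\omega x$. For the rest of the proof $g_l,f_l$ denote its coefficients, which are monomials in $u$. The labels of $x^\circ$ span a segment, whose ends have second coordinates $j_0\le j_1$. We have $j_0\le2\le j_1$, since otherwise varying $n$ would increase $\nu$. So the segment passes through $(2\nu,2)$.

By \eqref{eq:jac} the coefficients of $J(x)$ satisfy $\ord a_i\ge i\nu$, and the terms of order $i\nu$ form $J(x^\circ)$. Some change achieves $\ord a_i>i\ge i\nu$, and by \eqref{eq:int} it has $\ord r_i\ge i\nu$. Therefore $J(x^\circ)$ is of the form \eqref{eq:triv} with $r_i\in\kk u^{i\nu}$, where $r_i=0$ unless $i\nu\in\ZZ$. In particular $g_1=0$: this holds by reducedness if $p\ne2$, and because $a_1=2r_1$ if $p=2$. Moreover:
\begin{itemize}
\item[$(*)$] If $p\ne2$, or if $2\nu$ is an odd integer, then $r_1=r_3=0$, so $\xi^3+a_2\xi^2+a_4\xi+a_6$ is a cube.
\end{itemize}

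\emph{Case 1: $j_0=2$ or $j_1=2$.} Here $f_2\ne0$ and the cubic is $\xi^2(\xi+f_2)$. If $p=2$, reducedness makes $2\nu$ odd. This contradicts $(*)$. From now on $j_0<2<j_1$.

\emph{Case 2: $2\nu\notin\ZZ$.} Here $r_1=r_2=0$, so $a_4=0$. The only lattice points of the segment are its ends. If $(j_0,j_1)=(1,3)$, then $a_4=f_1f_3\ne0$. If $(j_0,j_1)=(0,4)$, exactly one end has even first coordinate, and $a_4=-4f_0f_4-g_0^2f_4-g_2^2f_0$ has exactly one non-zero term. If $(j_0,j_1)=(0,3)$, the Jacobian is $\eta^2+g_2f_1\eta=\xi^3+f_1^2f_4$. Its triviality says that $y^2+g_2y-f_4$ is a square, against reducedness. The pair $(1,4)$ is symmetric. So this case does not occur.

\emph{Case 3: $2\nu\in\ZZ$ and $n\notin\ZZ$.} Then $2n$ is odd, the ends are $(2\nu-2n,4)$ and $(2\nu+2n,0)$, and $f_1=f_3=0$. If $p\neq2$, the cubic is $(\xi+f_2)(\xi^2-4f_0f_4)$ with $f_0f_4\ne0$. If $p=2$ and $2\nu$ is odd, it is $\xi(\xi+f_2)(\xi+g_0g_2)$ with $g_0g_2\ne0$. Both contradict $(*)$.

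If $p=2$ and $2\nu$ is even, both ends have odd first coordinate. This forces $\nu=1$ and $n=\pm\frac12$, and the chart must be a product chart. After inverting $v$ if necessary, the labels are $(1,4)$ and $(3,0)$. This is (b).

\emph{Case 4: $n\in\ZZ$.} The segment contains $(2\nu-n,3)$ and $(2\nu+n,1)$, so $|n|\le2\nu\le2$. In a product chart we may assume $n\ge0$, by inverting $v$.

We first treat two special positions. In a product chart with $n=2$, the ends are $(0,3)$ and $(4,1)$. On a cone with $n<0$, the shape of the triangle forces $n=-1$ and $2\nu=1$, with ends $(2,3)$ and $(0,1)$. In both positions the cubic is $\xi(\xi^2+f_2\xi+f_1f_3)$, which is not a cube. By $(*)$ we are in the first position and $p=2$. Then $f_2=0$ by reducedness, and $x^\circ$ is $y^2=v^3+u^4v$ up to scaling. This is (b).

In all other positions we derive a contradiction. We claim that there is $c\in\PP^1(\kk)$ such that, after a homogeneous shift with coefficients in $\kk[u^{\pm1}]$, the forms $g$ and $f$ of $x^\circ$ vanish to orders at least $2$ and $3$ at $z=cu^n$.

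In the situation of $(*)$ we have $g=0$, and the cubic is the resolvent of the binary quartic $f$. The differences of its roots are $\pm[12][34]$, $\pm[13][24]$, $\pm[14][23]$, where the brackets are the determinants of pairs of linear factors of $f$. They all vanish only if $f$ has a triple root. Otherwise $p=2$ and $\nu\in\ZZ$. Then $a_3=0$ says that the squares $g=g_0z^2+g_2$ and $\partial f/\partial z=f_1z^2+f_3$ have a common root. Move it to $z=0$. Then $g_2=f_3=0$, and a shift removes $f_4$ and $f_2$. The claim is proved.

If $c=\infty$, the shifted initial form has only labels with $j\le1$. Lemma~\ref{lem:red} then gives $\nu(n-\epsilon)>\nu$. If $c\ne\infty$, we pass to a chart whose second coordinate has initial form $z-cu^n$, as follows.
\begin{itemize}
\item On a cone, $0\le n\le2$, and we add a multiple of $x_n$ to $x_3$.
\item In a product chart with $n=0$, we translate $v$.
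\item In a product chart with $n=1$ and $c\neq0$, we scale $c$ to $1$ and use the conic chart $w=v-u$.
\item If $\delta=1$, then $n=2$, and we use $x_3\mapsto x_3+cx_2$, $x_0\mapsto x_0+cx_1$.
\end{itemize}
In the new coordinates the shifted initial form has only labels with $j\ge3$. By Lemma~\ref{lem:red}, a reduced equation in the new chart has $\nu(n+\epsilon)>\nu$. Either way maximality is contradicted.
\end{proof}

\section{The strata}\label{sec:strata}
We work in conic charts. The triangle contains six lattice points with $j\le2$ and $i>2(3-j)$. Each lies on a line $i=n_k(3-j)$, where $n_k=2(k-1)/(k-2)$:
\[
\begin{array}{c|ccccc}
k&3&4&5&6&8\\ \hline
n_k&4&3&8/3&5/2&7/3\\
(i,j)&(4,2)&(3,2),\ (6,1)&(8,0)&(5,1)&(7,0)
\end{array}
\]
Note that $(n_k-2)/(2n_k-2)=1/k$. Let $\bL\subset\bA$ be the affine $9$-space of triples with $q=q_{t_0}$ and
\begin{equation}\label{eq:L}
y^2+(t_1w^2+t_3u^2w+t_5u^4)y=w^3+t_2uw^3+t_4u^3w^2+t_4'u^6w+t_6u^5w+t_8u^7 .
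\end{equation}
We regard $t_4'$ as a second coordinate of index $4$. The \emph{critical surfaces} $C_k$ lie over the cone $q_0$. The first two are $C_1\colon y^2+w^2y=0$ and $C_2\colon y^2=uw^3$. For $k\ge3$, a surface $C_k$ is a non-zero point of $\bL$ whose non-zero coordinates all have index $k$. For $k\ne4$ it is unique up to equivalence.

\subsection{The $Z$-strata}
Let $N_1$ be the space of all equations over $q_0$, and let $N_2\subset N_1$ be given by $g_0=f_0=0$. For $k\ge3$ let $N_k\subset N_2$ be given by $f_1=1$ and the condition that all labels satisfy $i\le n_k(3-j)$. These are nested affine spaces.

\begin{proposition}\label{prp:Z}
Suppose that $Q$ is a cone. Either $x$ is $\beta$-unstable for all $\beta>0$, or there is $k\in\sK$ with the following properties: $x$ is equivalent to a point of $N_k$, it is $\beta$-unstable for $\beta>1/k$, and it specializes at $1/k$ to a surface $C_k$. Every point of $N_k$ is $\beta$-unstable for $\beta>1/k$, and a general one specializes at $1/k$ to a surface $C_k$.
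\end{proposition}
\begin{proof}
Take a reduced equation and the weights $(0,0,0,-1)$. If the label $(0,4)$ occurs, then $\mu_\beta=1-\beta$, and the initial form is equivalent to $C_1$. Otherwise $x\in N_2$. If $f_1=0$, then $\mu_\beta\le-\beta$. If $f_1\ne0$, then $\mu_\beta=\frac12-\beta$, and the initial form is $y^2=f_1w^3$. This is equivalent to $C_2$ when the binary quadratic form $f_1$ has distinct roots.

If $f_1$ has a double root, we move it to infinity and assume $f_1=1$. Let $n\geq2$ be minimal such that all labels satisfy $i\le n(3-j)$. The weights $-(0,1,2,n)$ give $\mu_\beta=(n-2)/2-\beta(n-1)$. If $n=2$, this is negative for all $\beta>0$. Otherwise $n=n_k$ for some $k$, the sign changes at $1/k$, and the initial form is equivalent to a surface $C_k$. The same weights prove the last sentence.
\end{proof}

\subsection{The $W$-strata}
\begin{proposition}\label{prp:W}
Suppose that $x\in\bL$, or that $x$ is as in Proposition~\ref{prp:class}\textup{(a)}. Either $x$ is $\beta$-unstable for all $\beta\geq0$, or there is $k\in\sK$ such that $x$ is $\beta$-unstable for $\beta<1/k$ and specializes at $1/k$ to a surface $C_k$.

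In the second case there is $t\in\bL$ such that $s(x)=s(t)$ for all $s\in R$, after replacing $x$ by an equivalent point. For a point of $\bL$, the integer $k$ is the largest index of a non-zero coordinate.
\end{proposition}
\begin{proof}
We first treat two types of equations.

\emph{Type 1: a point of $\bL$ with largest index $k\ge3$.} Here $\nu(n_k)=n_k/2$, and \eqref{eq:mu} gives $\mu_\beta=(n_k-1)(\beta-1/k)$. The initial form is a surface $C_k$.

\emph{Type 2: a reduced equation in a conic chart whose labels satisfy $i+j\ge4$, with equality at most for $(1,3)$ and $(0,4)$.} If neither label occurs, $n=1$ gives $\mu_\beta<0$ for all $\beta$. Otherwise $n=1$ shows that $x$ specializes at every $\beta$ to an equation $y^2+t_1w^2y=t_2uw^3$ over $q_\delta$. Now take $n=1+\epsilon$. If $t_2\ne0$, then $\mu_\beta=\epsilon(\beta-\frac12)$, with initial form $C_2$. If $t_2=0$, then $\mu_\beta=\epsilon(\beta-1)$, with initial form $C_1$.

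A point of $\bL$ with largest index at most $2$ becomes $y^2+t_1w^2y=t_2uw^3+u^2w^3$ on exchanging $x_0$ and $x_2$. After reduction this is of Type 2, with the specialization just found. So all claims hold for these two types.

Now let $x$ be as in (a). In a product chart, or if $n\le1$, formula \eqref{eq:mu} gives $\mu_\beta<0$ for all $\beta\ge0$. So let the chart be conic and $n>1$. Every label with $j\le2$ has $i>2+n(2-j)$. If $(0,3)$ is not a label, then $x$ is of Type 2. If it is a label, then $n>2$, so all other labels have $i+2j\ge7$. After scaling we obtain Shah's normal form
\[
g=g(x_2,x_3),\qquad f=x_0x_3^3+x_1f'(x_2,x_3)+f''(x_2,x_3).
\]
This form and $q_\delta$ are preserved by the substitutions
\[
x_0\mapsto x_0+c(2x_1+\delta x_3)+c^2x_2,\qquad x_1\mapsto x_1+cx_2,
\]
and by the shifts with $h=h_0x_3^2+h_1x_2x_3+h_2x_2^2$. The condition $f''=0$ consists of four equations in $(c,h_0,h_1,h_2)$. Their leading forms are $h_0^2$, $c^2-2h_0h_1$, $h_1^2+2h_0h_2$ and $h_2^2$, up to sign. These have no common non-trivial zero, so the equations have a solution. Thus $x$ is equivalent to a point of $\bL$.
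\end{proof}

\section{The stability analysis}\label{sec:stab}
The main result of this section is a numerical criterion for the action of $G$.

\begin{theorem}\label{thm:HM}
Let $x\in\bA(\kk)$ and $\beta>0$. Then $\beta\in I(x)$ if and only if $x$ is not $\beta$-unstable. In that case $I(x)$ is a closed interval whose ends $\beta_-(x)\le\beta_+(x)$ lie in $\{0,\infty\}\cup\{1/k\mid k\in\sK\}$.
\end{theorem}

The proof is in \S\ref{ss:HM}.

\subsection{Covariants}\label{ss:cov}
Let $\bB$ be the affine space of triples $(M,g,f)$, where $M$ is a $2\times2$ matrix of linear forms. It surjects onto $\bA$ by $q=\det M$, and the choice of $M$ singles out a ruling. Let $\delta$ be the determinant of the $4\times4$ matrix of coefficients of $M$, so that $\disc q=\delta^2$.

Over $\disc q\ne0$ the map $\bB\to\bA$ is a torsor under the orthogonal group, which is generated by $\SL_2\times\SL_2$ and transposition. Since $\bA$ is normal, invariant polynomials on $\bB$ descend to $\bA$. In particular, let $s$ be invariant under $\SL_2\times\SL_2$, and let $s^\dagger$ be its transpose. Then $s+s^\dagger$ and $ss^\dagger$ descend, and one of them is non-zero at any point where $s$ is.

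Where $\delta\ne0$, solving $M(x)=(u_av_b)_{a,b}$ turns $(g,f)$ into a pair $F$ of forms on $\PP^1\times\PP^1$. Let $\phi$ be a shift-invariant polynomial in $F$ of degree $d$, where $g$ has degree $1$ and $f$ has degree $2$. Then $\delta^{d+m}\phi(F)$ transforms like an element of $R_{d,m}$, and we say that it has bidegree $(d,m)$. For $m=d$ it is regular by Cramer's rule. So restriction to a fixed smooth quadric identifies $R_{d,d}$ with the degree $d$ invariants of $F$ under shifts, $\SL_2\times\SL_2$ and the exchange of factors. In other words,
\begin{equation}\label{eq:M}
\sF(1)=\gM .
\end{equation}

We need an integral substitute for the Hessian of a binary quartic. Write $D=\sum D_lz^{4-l}$, and let $b_2,b_4,b_6,b_8$ be the usual quantities attached to \eqref{eq:jac}. Put
\[
\zeta=f_1^2+g_0g_1f_1-g_1^2f_0-f_2D_0 .
\]
Expanding gives $3D_1^2-8D_0D_2=48\zeta+4b_2D_0$. The left hand side, which we call $H$, is the leading coefficient of the Hessian of $D$. Define
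\[
\begin{array}{lll}
\ell=3,&\psi(\xi)=4\xi^3+b_2\xi^2+2b_4\xi+b_6&\text{if }p\ne2,\\
\ell=4,&\psi(\xi)=3\xi^4+b_2\xi^3+3b_4\xi^2+3b_6\xi+b_8&\text{if }p=2.
\end{array}
\]
These division polynomials lie in $\QQ[\xi+b_2/12,c_4,c_6]$. Hence the integral polynomial $D_0^\ell\psi(\zeta/D_0)$ lies in $\QQ[H,D_0^2c_4,D_0^3c_6]$. So it is the leading coefficient of a shift-invariant covariant $B$ of $(g,f)$, of degree $4\ell$ and of order $4\ell$ in $z$. A covariant is recovered from its leading coefficient by translation, so $B$ has integral coefficients. If $g_0=f_0=0$, its leading coefficient is $f_1^{2\ell}$ times a unit of $\ZZ_{(p)}$. If $p=2$ and $g=0$, then $B=(\partial f/\partial z)^8$.

Let $M_\delta=\left(\begin{smallmatrix}x_0&x_1+\delta x_3\\x_1&x_2\end{smallmatrix}\right)$, so that $\det M_\delta=q_\delta$.

\begin{lemma}\label{lem:cov}
The following expressions, formed with $z=v$, are regular on $\bB$ over $\ZZ_{(p)}$. Up to units, their values at $(M_0,g,f)$ are as shown.
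\[
\begin{array}{l|c|l}
&\text{bidegree}&\text{value at }M_0\\ \hline
\delta^d\phi(J(F)),\ \phi\in E_d&(d,0)&\phi(J(x))\\
\delta^4D(F)&(2,2)&D_0\,(v-u)^4\\
\delta^{6\ell}B(F)&(4\ell,2\ell)&f_1(u)^{2\ell}(v-u)^{4\ell},\ \text{ if }g_0=f_0=0
\end{array}
\]
\end{lemma}
\begin{proof}
Since $\delta$ is a primitive polynomial, regularity can be checked over $\QQ$. The orbit of $M_0$ under $\GL_4\times\SL_2\times\SL_2$ is dense in $\delta=0$, so it suffices to check on the transversal slice $M_\delta$. There $F$ is obtained from the equation $\widetilde F(u,w)$ in the conic chart by putting $w=(v-u)/\delta$, and $\widetilde F$ is polynomial in $\delta$. A covariant $\Phi$ of degree $d$ and order $2m$ therefore satisfies
\[
\delta^{d+m}\,\Phi(F)(v)=\delta^{2m}\,\Phi(\widetilde F)\bigl((v-u)/\delta\bigr).
\]
The right hand side is regular. At $\delta=0$ it equals the leading coefficient of $\Phi(\widetilde F)$ times $(v-u)^{2m}$. Apply this to $D$, $B$, $c_4$ and $c_6$, and note that over $\QQ$ each $\phi\in E$ is a polynomial in the coefficients of $c_4$ and $c_6$.
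\end{proof}

\subsection{Non-vanishing of invariants}
Lemma~\ref{lem:cov} gives an equivariant map from $\bB$ to a representation $V$ of $\Gamma=\SL_2\times\SL_2\times\mathbb G_m^2$, where the torus records the bidegree. We use two general facts.

First, by Seshadri \cite{Ses}, a geometric point which is semistable for a reductive group scheme has a non-vanishing invariant defined over the base ring. Here the base is $\ZZ_{(p)}$, and we clear denominators.

Second, let $T\subset\Gamma$ be the diagonal torus. Suppose that $e\in V(\kk)$ is fixed by a one-parameter subgroup of $T$ which projects non-trivially to both factors $\SL_2$. If $e$ is $T$-semistable with respect to a character of $\Gamma$, then it is $\Gamma$-semistable. Indeed, otherwise Kempf's optimal parabolic subgroup \cite[Theorem 3.4, Corollary 3.5]{Kem} contains that one-parameter subgroup. Hence it contains $T$, and so $T$ contains a destabilizing one-parameter subgroup.

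\begin{proposition}\label{prp:nonv}
\leavevmode
\begin{enumerate}
\item If $J(x)$ has no unstable point for some ruling, there is $s\in R$ of slope $0$ with $s(x)\ne0$.
\item For every critical surface $C_k$ there is $s\in R$ of slope $1/k$ with $s(C_k)\ne0$.
\item If $p=2$, the elements in \textup{(1)} and \textup{(2)} can be chosen to vanish at $x_*$. Moreover $\frac12\in I(x_*)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) By Lemma~\ref{lem:W}, some $\SL_2$-invariant $s$ of positive degree on $E^\vee$ is non-zero at $J(x)$. Use $s+s^\dagger$ or $ss^\dagger$.

(2) Let $e$ be the following part of the image of $(M_0,g,f)$ in $V$: the component $D$ if $k=1$, the component $B$ if $k=2$, and the components $B$ and $E$ if $k\ge3$. Scaling $u$ and $v$ by the same factor multiplies $e$ by an element of $\mathbb G_m^2$. So by the second fact it suffices to check $T$-semistability.

The weights of the two extreme monomials of a power of $v-u$ cancel. For $k=2$, the binary quadratic form $f_1=u$ has weight zero. This settles $k=1,2$.

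Let $k\ge3$ and $\kappa=n_k/2$. The Jacobian of $C_k$ is the equation \eqref{eq:L} itself, and $a_i\in\kk u^{i\kappa}$. We claim that it is not trivial. For $k=3$ it has $c_4\ne0$. For the other $k$, a trivialization could be taken with $r_i\in\kk u^{i\kappa}$, by \eqref{eq:int}. For $k=6,8$ this forces $r=0$. For $k=5$ only $r_3$ remains, and $\eta^2+t_5u^4\eta$ is not a square. For $k=4$ only $r_2$ remains, and $\xi(\xi^2+t_4u^3\xi+t_4'u^6)$ is not a cube. This proves the claim.

By Lemma~\ref{lem:W} some $T$-eigenvector in $E$, say of degree $d$, is non-zero at $e$. Its weight for the first $\SL_2$ is $d(\kappa-1)$. Since $f_1=1$, the product of the two extreme coefficients of $B$ is non-zero; it has bidegree $4\ell\cdot(2,1)$, weight $-4\ell$ for the first $\SL_2$, and weight zero for the second. A product of powers of these two functions with weight zero has slope
\[
\frac{\kappa-1}{2\kappa-1}=\frac1k .
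\]

In all cases we get an $\SL_2\times\SL_2$-invariant $s$ on $V$, of slope $1/k$, which is non-zero at $(M_0,g,f)$. As $M_0$ is symmetric, $ss^\dagger$ is non-zero at $C_k$.

(3) For the ruling $u=\text{const}$ of $y^2=u^3+uv^4$, all of $D$, $B$ and the $a_i$ vanish. So the products $ss^\dagger$ in (2) vanish at $x_*$. For the other ruling the Jacobian is $\eta^2=\xi^3+v^4\xi$, which is \eqref{eq:triv} with $r_i=v^i$. So the elements in (1) vanish too. For this second ruling $B=(u+v^2)^{16}$, which is semistable by the second fact. Hence $\frac12\in I(x_*)$.
\end{proof}

Give the coordinate $t_k$ of $\bL$ bidegree $(k,1)$, and give $t_4'$ bidegree $(8,2)$.

\begin{corollary}\label{cor:toric}
Restriction to $\bL$ is a bigraded homomorphism $R\to\ZZ[t]$. If $R_\beta$ is finitely generated, it induces a finite morphism $\Proj\ZZ[t]_\beta\to\sF(\beta)$.
\end{corollary}
\begin{proof}
Apply the weights $(0,a,2a,b)$ and rescale to restore the form \eqref{eq:L}. This operation has weight $d(a-b/2)+m(b-a)$ on a monomial in $t$ of bidegree $(d,m)$. By \eqref{eq:scale} it has the same weight on $R_{d,m}$. This proves the first claim.

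Let $t\in\bL$. If $k\geq1$ is the largest index of a non-zero coordinate, then $1/k\in I(t)$, by Propositions~\ref{prp:W} and~\ref{prp:nonv}. If $t_0=0$, the same holds for the smallest index, by the proof of Proposition~\ref{prp:Z}. If $t_0\ne0$, then $\disc q\neq0$. Hence $\beta\in I(t)$ whenever a monomial of slope $\beta$ is non-zero at $t$. The map is therefore everywhere defined. It is affine and proper, so it is finite.
\end{proof}

\subsection{The point $x_*$}
We need a form of the Zariski--Fujita theorem on isolated base points \cite{Fuj}. We include a proof because our base is $\ZZ$.

\begin{lemma}\label{lem:ZF}
Let $L$ be a line bundle on a projective $\ZZ$-scheme $Y$. Suppose that sections $\sigma_1,\dots,\sigma_r$ generate $L$ away from a closed point $P$. Then some power of $L$ has a section which is non-zero at $P$.
\end{lemma}
\begin{proof}
Let $\sI$ be the base ideal; we may assume that it is non-trivial. The algebra $\bigoplus\sI^nL^n$ is a quotient of $\cO_Y[T_1,\dots,T_r]$, so $\bigoplus H^1(Y,\sI^nL^n)$ is a finite module over $\ZZ[T_1,\dots,T_r]$. The same holds for the image of the connecting map $\partial$ defined on $\bigoplus H^0(L^n/\sI^nL^n)$.

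For large $n$ choose a generator $\tau$ of $L^n/\sI^nL^n$. Then $\partial\tau=\sum\sigma_i\partial\tau_i$ for some $\tau_i$ of degree $n-1$. So $\tau-\sum\sigma_i\tau_i$ lifts to $H^0(Y,L^n)$, and it is non-zero at $P$.
\end{proof}

\begin{proposition}\label{prp:star}
In characteristic $2$ we have $0\in I(x_*)$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prp:Z}, elements of slope greater than $1$ vanish on cones, so they are divisible by $\disc q$. Hence $\sF(\beta)=\gM$ for $\beta\geq1$. A point which is not $\frac32$-unstable has smooth quadric, and its interval contains a value $\le1$, by Propositions~\ref{prp:class}, \ref{prp:W} and~\ref{prp:nonv}. So Proposition~\ref{prp:fg} applies to $[1,2]$. Thus $\gM$ is normal and projective, and all its points come from triples with smooth quadric.

Let $W\subset\gM$ be the image of $\bL\cap\bA^{ss}(1)$. It is closed by Corollary~\ref{cor:toric}. Let $P\in\gM$ be the image of $x_*$. At each point of $W$ of characteristic $2$, some product of slope $1$ of $\disc q$ and elements from Proposition~\ref{prp:nonv}(2) is non-zero. Such products vanish at $P$. Hence $P\notin W$.

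Choose a sufficiently divisible $d$, and elements $s_i\in R_{d,0}$ whose common zero locus is the complement of $\bA^{ss}(0)$. The products $\sigma_i=s_i(\disc q)^{d/2}$ are sections of $\cO_\gM(d)$. By Propositions~\ref{prp:class}, \ref{prp:W} and~\ref{prp:nonv}(1), their base locus lies in $W\sqcup\{P\}$. Blow up the part of the base ideal supported on $W$, and twist $\cO_\gM(d)$ down by the exceptional divisor. The $\sigma_i$ generate the resulting line bundle $L$ away from $P$. By Lemma~\ref{lem:ZF} there is a section $\sigma$ of some $L^n$ with $\sigma(P)\ne0$. By normality $\sigma\in R_{nd,nd}$.

Let $\cO$ be the local ring of $\bA$ at the generic point of $\disc q=0$. This point has characteristic zero and lies in $\bA^{ss}(1)$. The map $\operatorname{Spec}\cO\to\gM$ lifts to the blow-up and avoids $P$. Hence $\sigma/\sigma_i^n\in\cO$ for some $i$, and $\sigma$ is divisible by the primitive polynomial $(\disc q)^{nd/2}$. The quotient has slope $0$ and is non-zero at $x_*$.
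\end{proof}

\subsection{Proof of the numerical criterion}\label{ss:HM}
A $\beta$-unstable point is not in $\bA^{ss}(\beta)$. Conversely, suppose that $x$ is not $\beta$-unstable. Then $Q$ is integral.

If $J(x)$ has no unstable point, then $0\in I(x)$ by Proposition~\ref{prp:nonv}(1). In case (b) of Proposition~\ref{prp:class} the same holds by Proposition~\ref{prp:star}. In case (a), Propositions~\ref{prp:W} and~\ref{prp:nonv}(2) show that $I(x)$ has a minimum $1/k\le\beta$.

If $Q$ is smooth, $I(x)$ is unbounded. If $Q$ is a cone, Propositions~\ref{prp:Z} and~\ref{prp:nonv}(2) show that $I(x)$ has a maximum $1/k'\ge\beta$. Since $I(x)$ is an interval, Theorem~\ref{thm:HM} follows.\qed

\section{Proof of the main result}\label{sec:proof}
\subsection{Proof of Item (i)}
By Theorem~\ref{thm:HM}, Proposition~\ref{prp:fg} applies between any two consecutive values listed in Item~(ii). Elements of slope greater than $1$ are divisible by $\disc q$. Hence $R$ is finitely generated, and each $\sF(\beta)$ is normal, flat and projective.

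Let $\beta''<\beta'$ be consecutive values. For $\beta''<\beta<\beta'$, the surjectivity of $\varphi_\beta$ shows that $\sF(\beta)$ is covered by the affine schemes
\begin{equation}\label{eq:chart}
\operatorname{Spec}R[1/s's'']_{(0,0)},\qquad s',s''\text{ of slopes }\beta',\beta''.
\end{equation}
So $\sF(\beta)$ does not depend on $\beta$ in this range, and it maps onto $\sF(\beta')$ and $\sF(\beta'')$. Moreover $\lambda$ and $\Delta$ are $\QQ$-Cartier on it. It follows that every $\varphi_\beta$ is surjective, and therefore the geometric fibers are irreducible. By flatness they have the dimension of the complex fiber, which is $18$. The equality $\sF(\beta)=\gM$ for $\beta\geq1$ follows from \eqref{eq:M}.

\subsection{Proof of Items (ii) and (iii)}
Both morphisms to $\sF(1/k)$ are isomorphisms over the open sets \eqref{eq:chart} with $\beta''<1/k<\beta'$. The complement of these open sets is the image of the points $x$ for which $1/k$ is an end of $I(x)$. These points specialize at $1/k$ to surfaces $C_k$. So the complement is the image of the critical surfaces, which by Corollary~\ref{cor:toric} is a point on each fiber, or a curve if $k=4$. From now on we work on a geometric fiber.

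The locus $W(k)$ is the image of the points with $\beta_-=1/k<\beta_+$. By Proposition~\ref{prp:W} and Corollary~\ref{cor:toric}, it is the image under a finite map of the toric variety $\Proj\kk[t_l\mid l\le k]_{1/k+\epsilon}$. So it is irreducible, and its dimension is the number of coordinates of index at most $k$, minus $2$. This gives the first row of \eqref{eq:table}.

The locus $Z(k)$ is the image of the points with $\beta_-<1/k=\beta_+$. By Proposition~\ref{prp:Z} it is the image of an open subset of $N_k$, so it is irreducible.

To compute its dimension, note that every $N_k$ contains $y^2+wy=w^3+u^7$. The Jacobian of this surface has $c_4=1$ in the affine coordinate $u$, and its initial form at infinity is $\eta^2=\xi^3+u^5$. So it has no unstable point. Hence a general $x\in N_k$ has $I(x)=[0,1/k]$. It follows that $Z(k)$ shares a dense open set with the image $Z'(k)$ of $N_k\cap\bA^{ss}(\epsilon)$ in $\sF(\epsilon)$.

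The set $Z'(k)$ is closed, being the zero locus of the elements of slope greater than $1/k$. We obtain a strictly decreasing chain of non-empty irreducible closed sets
\[
\sF(\epsilon)\supset Z'(1)\supset Z'(2)\supset Z'(3)\supset Z'(4)\supset Z'(5)\supset Z'(6)\supset Z'(8).
\]
The set $Z'(1)$ is cut out by $\disc q$. For $k\ne4$, the successor of $Z'(k)$ is cut out in $Z'(k)$ by one element of slope $1/k$ which is non-zero at $C_k$. By Krull's theorem the dimension drops by one at each of these steps.

For $k=4$, choose two sections of slope $1/4$ over $\kk$ without common zeros on the critical curve. The first cuts out in $Z'(4)$ a finite union of irreducible sets, on each of which the ratio $(t_4^2:t_4')$ of the specialization is constant. Each of them contains $Z'(5)$ properly, as the zero locus of the second section. So here the dimension drops by two. This gives the second row of \eqref{eq:table}.

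The divisor $\Delta$ is relatively ample on the left of the diagram in Item~(iii), and relatively anti-ample on the right. This proves Item~(iii), and it shows that each $1/k$ is critical on every fiber. Over $\CC$ the map $\sF(\epsilon)\to\sF(0)$ has fibers of positive dimension \cite[\S8]{LO}. By semicontinuity and properness it has such fibers in every characteristic. This completes Item~(ii).

\begin{remark}\label{rmk:field}
Form the ring of sections over a field instead of $\ZZ$. It contains the reduction of $R$, and its elements still vanish at unstable points. So Theorem~\ref{thm:HM} holds for it. Proposition~\ref{prp:fg} and the arguments above then apply without change, with $\disc q$ replaced by its square root if $p=2$.
\end{remark}

\subsection{Proof of Item (iv), except for the singularities}
The divisor $\Delta$ is relatively ample for $\sF(\epsilon)\to\sF(0)$. No horizontal divisor is contracted, by \cite[Theorem 1.1(iv)]{LO}, and no fiber is contracted, by Item~(i). So this morphism is the $\QQ$-Cartierization of $H_h$.

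For the statement on orbits we adapt the construction of \cite[\S5]{LO} to $\ZZ[1/2]$. Let $Y$ be the projective bundle of pairs $([q],[D\bmod q])$ over the space of integral quadrics. The Chow form of the curve $V(q,D)$ has degree $4$ in $q$ and degree $2$ in $D$, so its class is $4\lambda$. Let $\sP$ be the normalized closure of $Y$ in the product of $\PP^9$ with the space of Chow forms. For $\beta>0$ the class $\lambda+\beta\Delta$ is ample on $\sP$, and $Y$ is the part of $\sP$ lying over integral quadrics.

At a point of $\sP\setminus Y$ we may assume that $x_0$ divides $q$, and that the cycle, of degree $8$, has degree at least $4$ in the plane $x_0=0$. Use the weights $(3,-1,-1,-1)$. Then $q$ has positive weight. The Chow form of a component of degree $e$ has weight $2e$ if the component lies in the plane, and weight at least $-2e$ in any case. So the point is unstable, and $\sP^{ss}\subset Y$.

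The invariant sections on $Y$ therefore lie between those on $\sP$ and those on $\sP^{ss}$, which agree in large divisible degrees. Hence $\sF(\beta)[1/2]=\sP/\!\!/\SL_4$. By \cite{Ses}, its geometric points are the closed semistable orbits.

\section{The singularities of the surfaces in the last model}\label{sec:slc}
We use the following facts, valid in all characteristics. A surface germ $X$ in a smooth threefold is slc if and only if the threefold with boundary $X$ is log canonical \cite[Proposition 3.1]{Shi}. By semicontinuity of thresholds \cite{Zhu}, this holds if it holds for an initial form of the equation. It holds for the pinch point $y^2=z_1^2z_2$, as one sees by blowing up the double line. By a weighted blow-up, it also holds for a weighted homogeneous equation whose degree is at most the sum of the weights and which has normal crossings away from the origin.

For a germ $y^2+gy=f$ over a smooth surface with coordinates $(z_1,z_2)$, give $z_1,z_2$ weights $1,n$. Let $\nu(n)$ be the supremum of $\omega(g_h,f_h)-n$ over all shifts. By Lemma~\ref{lem:red} this extends our earlier notation. We call $2\nu(1)+2$ the \emph{order} of the germ.

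\begin{lemma}\label{lem:slc}
Suppose that the germ is not slc. Then its order is at least $4$, or its order is $3$ and its cubic term is a cube. Moreover there is a tangent direction such that, whenever $z_2=0$ is tangent to it, one of the following holds:
\begin{enumerate}
\item $\nu(n)>1$ for some $n>1$;
\item $\nu(2)=1$, and the initial form is a shift of $y^2=\gamma(z_2-cz_1^2)^3$ with $\gamma c\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
If the order is at most $2$, the germ is smooth or its tangent cone is a reduced quadric, so it is slc. If the order is at least $5$, then (1) holds. If the order is $4$, the initial form is the cone over a curve in $\PP(1,1,2)$, and this curve has a singularity worse than a node. After a shift, the initial forms of $g$ and $f$ vanish there to orders at least $2$ and $3$. So (1) holds with $n=1+\epsilon$.

Let the order be $3$. A cubic which is not a cube degenerates to $z_1^2z_2$. So we may assume that the cubic term is $z_2^3$. If $\nu(2)<1$, some initial form is equivalent to one of
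\[
y^2+z_1^2y=z_2^3,\qquad y^2=z_2^3+z_1^3z_2,\qquad y^2=z_2^3+z_1^5 .
\]
These have isolated singularities in every characteristic, so they are slc. Hence $\nu(2)=1$, and the initial form is the cone over a Weierstrass cubic, which must be cuspidal. This gives (2), unless $c=0$. In that case (1) holds with $n=2+\epsilon$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Let $x\in\bA^{ss}(\epsilon)$. By Theorem~\ref{thm:HM} we have $0\in I(x)$, so $x$ is not $0$-unstable. We show that $X$ is slc unless $x$ is as in Proposition~\ref{prp:class}(b).

Suppose first that $X$ is not slc over a smooth point of $Q$. Put this point at the origin of a chart and apply Lemma~\ref{lem:slc}.
\begin{itemize}
\item If the direction is not along a line of $Q$, take a conic chart with $z_2=w$. A change of chart with initial part $w\mapsto w+cu^2$ turns (2) into (1). By \eqref{eq:mu}, (1) makes $x$ $0$-unstable.
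\item If $Q$ is a cone and the direction is along its line, take $(z_1,z_2)=(w,u)$. In case (1) the weights $(0,n,2n,1)$ give $\mu_0=1-\nu(n)<0$. In case (2) a reduced equation would contain $w^6$ if $p\ne2$, and $uw^4$ if $p=2$. Both lie outside the triangle.
\item If $Q$ is smooth and the direction is along a line, take a product chart with $z_2=v$. Case (1) is excluded by \eqref{eq:mu}. In case (2) with $p\ne2$, a reduced equation would contain $u^6$, which lies outside the square. With $p=2$ the reduced initial form is $y^2=\gamma(v^3+c^2u^4v)$, and we are in case (b).
\end{itemize}

Next let $Q$ be a cone, and blow up its vertex. The induced modification of $X$ is crepant. Near the exceptional curve $z=1/w=0$ its equation is
\[
y^2+(g_0+g_1z+g_2z^2)y=f_0+f_1z+\dots+f_4z^4 .
\]
If $D_0\ne0$, the cover is \'etale along this curve. Otherwise we may assume $g_0=f_0=0$, and then $f_1\ne0$ by the proof of Proposition~\ref{prp:Z}. At each point of the curve, either the order is at most $2$, or the cubic term contains $u^2z$ but not $u^3$. By Lemma~\ref{lem:slc}, $X$ is slc over the vertex. This completes Item~(iv).

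Finally let $p=2$. By Proposition~\ref{prp:star}, $x_*\in\bA^{ss}(\epsilon)$, and every $x$ of type (b) has the same image as $x_*$. Such an $x$ is not slc. Indeed, with $z=u+v^2$ its initial form is a shift of $y^2=z^3$. So $\nu(2+\epsilon)>1$ in the coordinates $(v,z)$, and the corresponding monomial valuation has negative log discrepancy.

Conversely, suppose that $x$ has the same image as $x_*$. By Proposition~\ref{prp:nonv}(1) and (3), $J(x)$ has an unstable point. Case (a) is excluded by Proposition~\ref{prp:W}, so $x$ is of type (b). This proves Item~(v).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:red}]
In characteristic zero a $K3$ surface lies in $\bA^{ss}(\epsilon)$, by \cite[\S8]{LO}. Over $\CC_p$, Lemma~\ref{lem:min} and Theorem~\ref{thm:HM} give an integral model with reduction in $\bA^{ss}(\epsilon)$. This is an open condition on the element of $G(\CC_p)$ used, so that element can be chosen algebraic over $\QQ_p$. Now apply Item~(iv).
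\end{proof}

\begin{thebibliography}{ADLLZ}
\bibitem[Ach]{Ach} J. Achter, \emph{Arithmetic occult period maps}, arXiv:1904.04288.
\bibitem[ADL1]{ADL1} K. Ascher, K. DeVleming, Y. Liu, \emph{K-moduli of curves on a quadric surface and K3 surfaces}, arXiv:2006.06816.
\bibitem[ADL2]{ADL2} K. Ascher, K. DeVleming, Y. Liu, \emph{K-stability and birational models of moduli of quartic K3 surfaces}, Invent. Math. 232 (2023).
\bibitem[ADLLZ]{ADLLZ} K. Ascher, K. DeVleming, H. Luo, Y. Liu, J. Zhao, \emph{Birational geometry of K-moduli spaces of genus four curves}, arXiv:2611.10415.
\bibitem[BGR]{BGR} S. Bosch, U. G\"untzer, R. Remmert, \emph{Non-Archimedean analysis}, Springer, 1984.
\bibitem[Bur]{Bur} J.-F. Burnol, \emph{Remarques sur la stabilit\'e en arithm\'etique}, Int. Math. Res. Not. (1992).
\bibitem[CFS]{CFS} J. Cremona, T. Fisher, M. Stoll, \emph{Minimisation and reduction of 2-, 3- and 4-coverings of elliptic curves}, Algebra Number Theory 4 (2010).
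\bibitem[Fuj]{Fuj} T. Fujita, \emph{Semipositive line bundles}, J. Fac. Sci. Univ. Tokyo 30 (1983).
\bibitem[HM]{HM} M. Hattori, Y. Maeda, \emph{K-moduli wall crossing and automorphic forms for the moduli space of rational elliptic surfaces}, arXiv:2610.10777.
\bibitem[Kem]{Kem} G. Kempf, \emph{Instability in invariant theory}, Ann. of Math. 108 (1978).
\bibitem[Kol]{Kol} J. Koll\'ar, \emph{Polynomials with integral coefficients, equivalent to a given polynomial}, Electron. Res. Announc. Amer. Math. Soc. 3 (1997).
\bibitem[LO19]{LO19} R. Laza, K. O'Grady, \emph{Birational geometry of the moduli space of quartic K3 surfaces}, Compos. Math. 155 (2019).
\bibitem[LO21]{LO} R. Laza, K. O'Grady, \emph{GIT versus Baily--Borel compactification for K3's which are double covers of $\PP^1\times\PP^1$}, Adv. Math. 383 (2021). Numbering as in the first version of arXiv:1801.04845.
\bibitem[Loo]{Loo} E. Looijenga, \emph{Compactifications defined by arrangements II}, Duke Math. J. 119 (2003).
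\bibitem[MP15]{MP15} K. Madapusi Pera, \emph{The Tate conjecture for K3 surfaces in odd characteristic}, Invent. Math. 201 (2015).
\bibitem[MP19]{MP19} K. Madapusi Pera, \emph{Toroidal compactifications of integral models of Shimura varieties of Hodge type}, Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019).
\bibitem[Mir]{Mir} R. Miranda, \emph{The moduli of Weierstrass fibrations over $\PP^1$}, Math. Ann. 255 (1981).
\bibitem[OO]{OO} Y. Odaka, Y. Oshima, \emph{Collapsing K3 surfaces, tropical geometry and moduli compactifications of Satake, Morgan--Shalen type}, arXiv:1810.07685.
\bibitem[Ses]{Ses} C. S. Seshadri, \emph{Geometric reductivity over arbitrary base}, Adv. Math. 26 (1977).
\bibitem[Sha]{Shah} J. Shah, \emph{Degenerations of K3 surfaces of degree 4}, Trans. Amer. Math. Soc. 263 (1981).
\bibitem[Shi]{Shi} K. Shibata, \emph{Characterization of two-dimensional semi-log canonical hypersurfaces in arbitrary characteristic}, arXiv:2001.00165.
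\bibitem[Zhu]{Zhu} Z. Zhu, \emph{Log canonical thresholds in positive characteristic}, Math. Z. 287 (2017).
\end{thebibliography}
\end{document}
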